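# Stripe and Plane-Wave Ground States, and Instability of Bessel Vortices, in Spin-Orbit-Coupled Binary Condensates with Zeeman Splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground states (GSs) of small norm $N$ in the two-dimensional (2D) attractive condensate with Rashba coupling, for every Zeeman strength $|k_z|<1$ and every cross-attraction $\gamma\ge0$. They are not semi-vortices. The GS is a stripe soliton for $\gamma<(1+k_z^2)/(1-k_z^2)$ and a plane-wave soliton above this line. Its binding energy is proportional to $N^5$, with a coefficient fixed by one universal variational problem. Semi-vortices are bound only exponentially weakly, and we find the exponent exactly. We also prove that, for each winding number, every semi-vortex of sufficiently small norm is linearly unstable, and we obtain growth rates in closed form.

**Keywords:** Bessel vortices; Spin-orbit coupling; Zeeman splitting; Symmetry breaking; Instability

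## 1. Introduction

Synthetic spin-orbit (SO) coupling has been realized in Bose-Einstein condensates in one [1] and two [2] dimensions. Coupling of the Rashba type moves the minimum of the dispersion law from a point to a ring, which allows cubic attraction to bind 2D solitons without a trap. The numerical work [3] identified the GS as a semi-vortex for $\gamma<1$ and a mixed mode for $\gamma>1$, and found no lower threshold for the norm of stable solitons. Zeeman splitting was added in Ref. [4]. Luo, Malomed, Liu and Li [5] then solved the linearized system in terms of Bessel vortices and computed a phase diagram with a neural network. For $|k_z|<1$, their GS is a stable Bessel semi-vortex below the fitted line $\gamma=8k_z^2+4|k_z|+1$ and a mixed mode above it.

For $k_z=0$, Inui [6] recently proved that semi-vortices and GSs exist at small norm. He left two questions open: whether the GS is a semi-vortex, and whether semi-vortices are stable.

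A ring of minima also occurs in the scalar biharmonic Schrödinger equation. There, Lenzmann and Weth [7] used Knapp's anisotropic wave packets to prove that GSs near the band edge are nonradial. Related inequalities, the logarithmic law for radial states, and rates for the norm were obtained in Refs. [8–10]. For the cubic 2D equation, these results give orders of magnitude rather than leading coefficients or limiting profiles. Plane-wave and stripe phases are familiar from uniform repulsive condensates [11], and stripe solitons have been seen numerically [12]. Anisotropic packets on the Rashba ring were used for electrons in Ref. [13].

In this paper, we answer both questions of Ref. [6] in the negative at small norm, throughout the Bessel range $|k_z|<1$. Theorem 1 gives the energy, the profile and the exact phase boundary of the true GSs. Theorems 2 and 3 give the binding law of the semi-vortices and their instability. The idea of comparing anisotropic with radial states comes from Ref. [7], and the analysis of concentration at antipodal points is inspired by Ref. [14].

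We use the scaled model of Ref. [5],
$$
i\partial_t\Psi=\hat H\Psi-F(\Psi),\qquad
\hat H=\begin{pmatrix}-\frac12\nabla^2+k_z&\partial_x-i\partial_y\\-\partial_x-i\partial_y&-\frac12\nabla^2-k_z\end{pmatrix}.\tag{1}
$$
Here $F_j=\sum_l\gamma_{jl}|\Psi_l|^2\Psi_j$, with $\gamma_{11}=\gamma_{22}=1$ and $\gamma_{12}=\gamma_{21}=\gamma\ge0$. We assume $|k_z|<1$. The spectrum of $\hat H$ then starts at $\mu_{\min}=-(1+k_z^2)/2$, and we put $K=\hat H-\mu_{\min}$. Stationary states $\Psi=e^{-i\mu t}\psi$, with $\psi\in H^1(\mathbb R^2,\mathbb C^2)$ and $\mu=\mu_{\min}-\Delta$, satisfy
$$
(K+\Delta)\psi=F(\psi).\tag{2}
$$
The norm is $N=\|\psi\|_2^2$. The energy, measured from $\mu_{\min}N$, is
$$
\mathcal E(\psi)=T(\psi)-\tfrac12\int W(\psi),\qquad T(\psi)=\langle\psi,K\psi\rangle,\qquad W=\sum_{j,l}\gamma_{jl}|\psi_j|^2|\psi_l|^2 .
$$
A GS minimizes $\mathcal E$ at fixed $N$, and $e(N)$ denotes the infimum. A semi-vortex is a nonzero solution of Eq. (2), with $\Delta>0$, in the space $\mathcal H_m$ of spinors
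$$
\psi=\big(R_1(r)e^{-i(m+1)\theta},\,R_2(r)e^{-im\theta}\big)^T.\tag{3}
$$

The model is invariant under translations, constant phase shifts, and the rotations $\psi\mapsto(e^{-i\varphi}\psi_1,\psi_2)(r,\theta-\varphi)$. The results involve the constants
$$
k_r=\sqrt{1-k_z^2},\quad g_1=1+k_z^2,\quad g_0=\tfrac12(g_1+\gamma k_r^2),\quad G_s=\tfrac12(g_0+g_1),\quad G=\max(g_0,G_s).
$$
The letters $c,C$ denote positive constants. The sign $\sim$ means that a ratio tends to 1, and $\asymp$ means that it is bounded above and below. Indices of sequences are suppressed.

## 2. Wave packets and vortex states of the linearized system

At wave vector $\mathbf q$, the eigenvalues of $K$ are $(\kappa\mp1)^2/2$, where $\kappa=\sqrt{q^2+k_z^2}$. The lower branch vanishes on the ring $q=k_r$. At $\mathbf q=(\pm k_r,0)$, its eigenvectors are
$$
\chi_\pm=(\mp i\sqrt{p_1},\sqrt{p_2})^T,\qquad p_1=\tfrac12(1-k_z),\quad p_2=\tfrac12(1+k_z).
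$$
Note that $g_0=p_1^2+p_2^2+2\gamma p_1p_2$ and $g_1=2(p_1^2+p_2^2)$.

For $0<\delta\le1/2$, define
$$
\|\psi\|_\delta^2=\|\psi\|_2^2+2\delta^{-2}T(\psi).
$$
Write $\psi=\psi^\flat+\psi^\sharp$, where $\psi^\flat$ is the part of $\psi$ in the lower branch with $q\in I=[k_r/2,2k_r]$. On $I$ we have $|\kappa-1|\asymp|q-k_r|$, while $K\ge c(1+q^2)$ on the remaining part. Together with the 2D Gagliardo–Nirenberg inequality, this gives
$$
\|\psi^\sharp\|_{H^1}\le C\delta\|\psi\|_\delta,\qquad \|\psi\|_{H^1}^2\le C(T+N),\qquad \int W\le CN(T+N).\tag{4}
$$

### 2.1. Wave packets

Introduce the unitary dilation
$$
(S_\delta U)(x,y)=k_r^{-1/2}\delta^{3/4}\,U(X,Y),\qquad X=\delta x/k_r,\quad Y=\delta^{1/2}y .
$$
In the dual variables, defined by $\mathbf q=(\pm k_r+\delta\xi/k_r,\ \delta^{1/2}\eta)$, we have
$$
(\kappa-1)/\delta\to\pm\xi+\eta^2/2\qquad(\delta\to0)\tag{5}
$$
locally uniformly. With the upper sign, this is the symbol of the Newell–Whitehead–Segel operator [15], $L=-i\partial_X-\frac12\partial_Y^2$. Let $\mathcal D=\{U\in L^2:LU\in L^2\}$, and let $C_*$ be the best constant in
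$$
\|U\|_4^4\le C_*\|U\|_2^{5/2}\|LU\|_2^{3/2},\qquad U\in\mathcal D.\tag{6}
$$

This constant is finite. Indeed, put $v=[1+(\xi+\eta^2/2)^2]^{-1}$. Then
$$
\sup(v*v)=2\pi\sup_s\int\frac{d\eta}{4+(s+\eta^2)^2}=\frac{3^{3/4}\pi^2}{4}.
$$
The Cauchy–Schwarz inequality, applied to $\hat U*\hat U$, gives $\|U\|_4^4\le\frac{3^{3/4}}{16}(\|U\|_2^2+\|LU\|_2^2)^2$. Optimizing over the dilations $U(\lambda X,\lambda^{1/2}Y)$ yields $C_*\le4\cdot5^{-5/4}$.

The same dilations show that
$$
\inf_{\|U\|_2=1}\Big(\tfrac12\|LU\|_2^2-\tfrac12\|U\|_4^4\Big)=-\epsilon_*,\qquad \epsilon_*=\tfrac{27}{512}C_*^4>0.\tag{7}
$$
They also show that any minimizer has $\|U\|_4^4=8\epsilon_*$, so that it solves
$$
\tfrac12L^2U-|U|^2U=-5\epsilon_*U.\tag{8}
$$
Problem (7) contains no parameters. The existence of a minimizer will follow from the proof of Theorem 1.

**Lemma 1.** *One has $\|\psi\|_4\le C\delta^{3/8}\|\psi\|_\delta$. Suppose that $\delta\to0$ along a sequence with $\|\psi\|_\delta\le C$ and $\|\psi\|_4\ge c\delta^{3/8}$. Then, after translations and rotations, a subsequence of $S_\delta^{-1}(e^{-ik_rx}\psi)$ has a nonzero weak limit in $L^2$.*

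*Proof.* Let $f$ have its spectrum in $\{q\in I,\ |\kappa-1|\le h\}$. Cut this annulus into $\lceil h^{-1/2}\rceil$ equal sectors $\tau$, and let $f_\tau$ be the corresponding parts of $f$. The Fefferman–Córdoba square-function estimate [16] states that
$$
\|f\|_4^4\le C\sum_{\tau,\tau'}\int|f_\tau|^2|f_{\tau'}|^2 .
$$
Each sector lies in a rectangle of size $Ch\times Ch^{1/2}$. Hence $M=h^{-3/4}\max_\tau\|f_\tau\|_\infty\le C\|f\|_2$.

Fix $\tau$ and $R\ge1$. For all but $O(R)$ sectors $\tau'$, the long sides of the two rectangles make an angle of at least $Rh^{1/2}$. Any translates of such rectangles overlap in an area at most $Ch^{3/2}/R$. The Plancherel and Cauchy–Schwarz inequalities then bound the corresponding term by $Ch^{3/2}R^{-1}\|f_\tau\|_2^2\|f_{\tau'}\|_2^2$. Each exceptional term is at most $h^{3/2}M^2\|f_\tau\|_2^2$. Summing, and taking $R=1+\|f\|_2/M$, we obtain
$$
\|f\|_4^4\le Ch^{3/2}\|f\|_2^2\big(RM^2+\|f\|_2^2/R\big)\le Ch^{3/2}\|f\|_2^3\,M.\tag{9}
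$$

Now split $\psi^\flat$ into the part $\psi^{(0)}$ with $|\kappa-1|\le\delta$ and the parts $\psi^{(j)}$ with $2^{j-1}\delta<|\kappa-1|\le2^j\delta$. Since $\|\psi^{(j)}\|_2\le C2^{-j}\|\psi\|_\delta$, Eq. (9) gives $\|\psi^{(j)}\|_4\le C2^{-5j/8}\delta^{3/8}\|\psi\|_\delta$. Summation and Eq. (4) prove the first claim.

Under the second hypothesis, some fixed $j$ satisfies $\|\psi^{(j)}\|_4\ge c\delta^{3/8}$ along a subsequence. By Eq. (9), one of its sectors has $|\psi^{(j)}_\tau|\ge c\delta^{3/4}$ at some point. Translate this point to the origin, and rotate the sector so that it is centered on the positive $q_x$ axis. In the variables $(\xi,\eta)$, the sector stays bounded and its indicator function converges in $L^2$, by Eq. (5). The integral of the rescaled Fourier transform over the sector stays away from zero. Since $\|\psi^\sharp\|_2\to0$, the weak limit is nonzero. ∎

### 2.2. Vortex states

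We identify elements of $\mathcal H_n$ with their radial profiles. Under the Hankel transforms of orders $n+1$ and $n$, the operator $\hat H$ becomes the matrix $q^2/2+k_z\sigma_z-q\sigma_x$, independently of $n$. Let $(e_1(q),e_2(q))$ be its lower unit eigenvector with positive entries. Then
$$
\phi^\flat(r)=\int_I f(q)\,\mathcal J_n(q,r)\,q\,dq,\qquad \mathcal J_n(q,r)=\big(e_1(q)J_{n+1}(qr),\,e_2(q)J_n(qr)\big)^T,
$$
and $\|\phi^\flat\|_2^2=2\pi\int_I|f|^2q\,dq$. At $q=k_r$ we recover the Bessel vortex of Ref. [5],
$$
\mathcal J_n(r)=\big(\sqrt{p_1}J_{n+1}(k_rr),\,\sqrt{p_2}J_n(k_rr)\big)^T.
$$

Define the amplitude $a(\phi)=\int_Ifq\,dq$. It equals $\langle w,\phi\rangle$, where $w=w^\flat$ is the state with $f=1/2\pi$. Using $q\,dq=\kappa\,d\kappa$, we find, as $\delta\to0$,
$$
\big\langle w,(K+\tfrac12\delta^2\zeta)^{-1}w\big\rangle\sim\frac1{\delta\sqrt\zeta},\qquad \big\|(K+\tfrac12\delta^2)^{-1}w\big\|_2^2\sim\delta^{-3}.\tag{10}
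$$
The first relation holds locally uniformly for $\zeta\notin(-\infty,0]$. From now on, $\Lambda=\ln(1/\delta)$.

**Lemma 2.** *For $\phi\in\mathcal H_n\cap H^1$, write $\phi=a(\phi)\mathcal J_n\mathbf 1_{r<1/\delta}+\rho$. Uniformly in $n$,*
$$
|a(\phi)|^2+\int_0^\infty|\rho|^2dr\le C\delta\|\phi\|_\delta^2,\qquad \int_0^{1/\delta}|\mathcal J_n|^2dr\le C\Lambda.\tag{11}
$$
*For fixed $n$, one also has*
$$
\sup_r\,r\big(|\phi|^2+|\rho|^2\big)\le C\delta\|\phi\|_\delta^2,\qquad \|\rho\|_4\le C\delta^{1/2}\|\phi\|_\delta.\tag{12}
$$

*Proof.* The Cauchy–Schwarz inequality gives $\int_I|f|\,dq\le C\delta^{1/2}\|\phi\|_\delta$, which bounds $a(\phi)$.

The Agmon–Hörmander trace estimate [17], applied to $e^{in\theta}$ on the unit circle, states that $\int_0^RJ_n^2\,x\,dx\le CR$ uniformly in $n$. The same bound holds for $J_n'=(J_{n-1}-J_{n+1})/2$. Together with $|J_n|\le1$, it gives the last bound in Eq. (11).

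It also shows that, for $R\ge1$, the norm of $\mathcal J_n(q,\cdot)-\mathcal J_n$ in $L^2((0,R),r\,dr)$ is at most $CR^{1/2}\min(1,R|q-k_r|)$. The Minkowski and Cauchy–Schwarz inequalities then yield
$$
\int_0^R|\phi^\flat-a(\phi)\mathcal J_n|^2\,r\,dr\le CR^2\int_I(q-k_r)^2|f|^2dq\le C\delta^2R^2\|\phi\|_\delta^2 .
$$
Summing over dyadic intervals in $1\le r\le1/\delta$, with the measure $dr$, gives $C\delta\|\phi\|_\delta^2$. For $r\le1$, we have directly $|\phi^\flat-a(\phi)\mathcal J_n|\le C\delta\|\phi\|_\delta$. Finally, $\int_{1/\delta}^\infty|\phi|^2dr\le\delta\|\phi\|_2^2$ and $\int_0^\infty|\phi^\sharp|^2dr\le C\|\phi^\sharp\|_{H^1}^2$. This proves Eq. (11).

For fixed $n$, we have $r|\mathcal J_n(q,r)|^2\le C$ on $I$. The radial lemma [18] gives $r|\phi^\sharp|^2\le C\|\phi^\sharp\|_{H^1}^2$. These two facts prove the first bound in Eq. (12), and Eq. (11) then gives the second. ∎

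## 3. Constructing the nonlinear ground states by means of the envelope problem

**Theorem 1.** *Let $|k_z|<1$ and $\gamma\ge0$. GSs exist for all sufficiently small $N$, and as $N\to0$ they satisfy*
$$
e(N)\sim-\epsilon_*\frac{G^4}{k_r^4}N^5,\qquad \Delta\sim5\epsilon_*\frac{G^4}{k_r^4}N^4.\tag{13}
$$
*Put $\delta=(GN/k_r)^2$. Every sequence of GSs with $N\to0$ has a subsequence along which, up to the symmetries of the model,*
$$
N^{-1/2}\psi-\sqrt s\,e^{ik_rx}(S_\delta U)\chi_+-\sqrt{1-s}\,e^{-ik_rx}(S_\delta\bar U)\chi_-\to0\quad\text{in }L^2.\tag{14}
$$
*Here $U$ is a minimizer of problem (7) and $s\in(0,1]$. With*
$$
\gamma_c=\frac{1+k_z^2}{1-k_z^2},\tag{15}
$$
*one has $s=1/2$ (stripe soliton) if $\gamma<\gamma_c$, and $s=1$ (plane-wave soliton) if $\gamma>\gamma_c$. No GS of sufficiently small norm is a semi-vortex, for any center or winding number.*

To derive the envelope problem, average $W(u_+\chi_+e^{i\varphi}+u_-\chi_-e^{-i\varphi})$ over $\varphi$. The result is
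$$
\overline W=g_0\big(|u_+|^4+|u_-|^4\big)+2g_1|u_+|^2|u_-|^2 .
$$
For $u_+,\bar u_-\in\mathcal D$, put $\nu_\pm=\|u_\pm\|_2^2$, $D_+=\|Lu_+\|_2^2$ and $D_-=\|L\bar u_-\|_2^2$. With $\nu=\nu_++\nu_-$ and $D=D_++D_-$, define
$$
\mathcal I(u)=\frac D2-\frac1{2G}\int\overline W .
$$

**Lemma 3.** *One has $\mathcal I(u)\ge-\epsilon_*\nu^5$, and the infimum of $\mathcal I$ at $\nu=1$ is $-\epsilon_*$. If it is attained with $u_+\ne0$, then, up to a common phase, $u=(\sqrt s\,U,\sqrt{1-s}\,\bar U)$, with $U$ and $s$ as in Theorem 1.*

*Proof.* Put $A_\pm=\|u_\pm\|_4^2$. The Cauchy–Schwarz inequality, Eq. (6) and Hölder's inequality give
$$
\int\overline W\le g_0(A_++A_-)^2+2(g_1-g_0)A_+A_-\le G(A_++A_-)^2\le GC_*\nu^{5/4}D^{3/4}.
$$
Minimizing over $D$ proves the lower bound. The pairs $(U,0)$ for $g_0\ge g_1$, and $(U,\bar U)/\sqrt2$ for $g_0<g_1$, reduce $\mathcal I$ to the functional in Eq. (7). Thus the bound is sharp.

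Equality at $\nu=1$ requires $D_\pm=\nu_\pm D$. It follows that $U=u_+/\sqrt{\nu_+}$ minimizes (7), as does $V=\bar u_-/\sqrt{\nu_-}$ if $\nu_->0$. The middle inequality forces $\nu_-=0$ when $g_0>g_1$, and $\nu_\pm=1/2$ when $g_0<g_1$. These two conditions are $\gamma>\gamma_c$ and $\gamma<\gamma_c$, respectively.

If $\nu_->0$, the first inequality forces $|V|=|U|$. We show that $V$ is a multiple of $U$, by an argument reminiscent of Ref. [19]. By Eq. (8), both are eigenfunctions of $\frac12L^2-|U|^2$ with eigenvalue $-5\epsilon_*$. For any normalized $Z$ in their span,
$$
\tfrac12\|LZ\|_2^2-\tfrac12\|Z\|_4^4=-\epsilon_*-\tfrac12\big\||Z|^2-|U|^2\big\|_2^2 ,
$$
so $|Z|=|U|$. Suppose that the span contained a normalized $Z\perp U$. Applying the last conclusion to $(U+Z)/\sqrt2$ and $(U+iZ)/\sqrt2$ would give $U\bar Z=0$, which contradicts $|Z|=|U|$. Hence $V=e^{i\varphi}U$, and replacing $U$ by $e^{i\varphi/2}U$ gives the stated form. ∎

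**Lemma 4.** *Let $\delta\to0$ along a sequence with $\|\phi\|_\delta\le C$. Along a subsequence, $S_\delta^{-1}(e^{\mp ik_rx}\phi)\rightharpoonup u_\pm\chi_\pm$, with $u_+,\bar u_-\in\mathcal D$. Moreover, $\phi=\beta+\varrho$, where $\beta-\sum_\pm e^{\pm ik_rx}(S_\delta u_\pm)\chi_\pm\to0$ in $L^2$ and*
$$
\begin{aligned}
\|\phi\|_2^2&=\nu+\|\varrho\|_2^2+o(1),\\
2\delta^{-2}T(\phi)&=D+2\delta^{-2}T(\varrho)+o(1),\\
k_r\delta^{-3/2}\textstyle\int W(\phi)&=\textstyle\int\overline W+k_r\delta^{-3/2}\int W(\varrho)+o(1).
\end{aligned}\tag{16}
$$
*Every pair with $u_+,\bar u_-\in\mathcal D$ arises in this way from a sequence with $\varrho=0$.*

*Proof.* Let $\Pi(\mathbf q)$ be the projector onto the lower branch. In the variables $(\xi,\eta)$, it tends to $\chi_\pm\chi_\pm^\dagger$ locally uniformly. Together with Eqs. (4) and (5), this gives the form of the weak limits and their membership in $\mathcal D$.

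Let $u_\pm^R$ be the part of $u_\pm$ with $\xi^2+\eta^2\le R^2$, and set
$$
\beta=\Pi\sum_\pm e^{\pm ik_rx}(S_\delta u^R_\pm)\chi_\pm .
$$
At fixed $R$, both $\|\beta\|_2^2$ and $\langle\phi,\beta\rangle$ tend to $\nu(u^R)$. By Eq. (5), both $2\delta^{-2}T(\beta)$ and $2\delta^{-2}\langle\phi,K\beta\rangle$ tend to $D(u^R)$. Removing $\Pi$ changes $S_\delta^{-1}\beta$ by $o(1)$ in $L^2$, and also in $L^4$, because the two rescaled spectra are bounded.

Now let $R\to\infty$ sufficiently slowly as $\delta\to0$. This gives the first two lines of Eq. (16). By Eq. (6), it also gives
$$
S_\delta^{-1}\beta-\sum_\pm u_\pm\chi_\pm e^{\pm ik_r^2X/\delta}\to0\quad\text{in }L^2\cap L^4 .\tag{17}
$$
The remainder $\varrho$ is bounded in $\|\cdot\|_\delta$, and both of its weak limits vanish.

We next show that $S_\delta^{-1}\varrho\to0$ in $L^2_{\rm loc}$. The part $\varrho^\sharp$ is negligible by Eq. (4). For a new fixed $R$, split $\varrho^\flat$ into three parts.

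1. The part with $|q_y|\le R\delta^{1/2}$ and $|\kappa-1|\le R\delta$ consists of two packets with bounded rescaled spectra, and both tend weakly to zero. After rescaling, they therefore tend to zero pointwise and boundedly.
2. The part with $|q_y|\le R\delta^{1/2}$ and $|\kappa-1|>R\delta$ has $L^2$ norm at most $C/R$.
3. On the spectrum of the remaining part $f$, we have $|\partial\kappa/\partial q_y|\ge cR\delta^{1/2}$. Plancherel's identity in $x$ and the Cauchy–Schwarz inequality in $q_y$ give
$$
\sup_y\int|f|^2dx\le C\sup_{q_x}\int_{q\in I,\ |q_y|>R\delta^{1/2}}\frac{dq_y}{1+(\kappa-1)^2/\delta^2}\le\frac{C\delta^{1/2}}R .
$$
Thus its squared norm in any fixed strip $|Y|\le Y_0$ is at most $CY_0/R$.

Letting $R\to\infty$ proves the local convergence. By Lemma 1, $S_\delta^{-1}\varrho$ is bounded in $L^4$. Hence $|S_\delta^{-1}\varrho|\rightharpoonup0$ in $L^4$ and $|S_\delta^{-1}\varrho|^3\rightharpoonup0$ in $L^{4/3}$.

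We have $|W(\beta+\varrho)-W(\beta)-W(\varrho)|\le C(|\beta|^3|\varrho|+|\beta||\varrho|^3)$. The sum in Eq. (17) is dominated by the fixed function $|u_+|+|u_-|\in L^4$, so the rescaled cross terms vanish in the limit. The Riemann–Lebesgue lemma gives $\int W(S_\delta^{-1}\beta)\to\int\overline W$, which proves the third line of Eq. (16). For the final assertion, take $\phi=\beta$. ∎

*Proof of Theorem 1.* With $\delta=(GN/k_r)^2$, Eq. (16) yields
$$
\frac{\mathcal E(\sqrt N\phi)}{N\delta^2}=\mathcal I(u)+\frac{\mathcal E(\sqrt N\varrho)}{N\delta^2}+o(1).\tag{18}
$$
Taking normalized trial states with $\varrho=0$, and using Lemma 3, we obtain $\limsup e(N)/(N\delta^2)\le-\epsilon_*$. In particular, $e(N)<0$ for small $N$.

*Existence.* This step is standard; compare Ref. [6]. By Eq. (4), minimizing sequences are bounded in $H^1$ when $N$ is small. They do not vanish in $L^4$, because $e(N)<0$. By Lions' lemma [20], after translations they have a weak limit of norm $\sigma N$, with $\sigma>0$. The energy splits between the limit and the remainder by the Brezis–Lieb lemma [21].

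Any state of norm $\sigma N$ with $0<\sigma<1$ satisfies
$$
\mathcal E(\psi)=\sigma\,\mathcal E(\psi/\sqrt\sigma)+\tfrac12(\sigma^{-1}-1)\int W(\psi)>\sigma e(N).
$$
Applying this to both the limit and the remainder excludes $\sigma<1$. Hence the limit is a GS.

*A priori bounds.* For a GS, put $h^2=2T/N$. Since $\mathcal E<0$, Eq. (4) gives $h^2\le CN$. Lemma 1, with $h$ in place of $\delta$, then gives $Nh^2\le\int W\le Ch^{3/2}N^2$. Thus $h\le CN^2$.

Consequently, $\phi=\psi/\sqrt N$ is bounded in $\|\cdot\|_\delta$, and $\lambda=\liminf e(N)/(N\delta^2)$ is finite, with $\lambda\le-\epsilon_*$. The inequality $\int W(\psi)\ge2|e(N)|$ gives $\|\phi\|_4\ge c\delta^{3/8}$. By Lemma 1, we may apply Lemma 4 with $u_+\ne0$.

*Compactness.* Choose a sequence realizing $\lambda$. The state $\sqrt N\varrho$ has norm $N(1-\nu+o(1))$, and $N\delta^2$ is proportional to $N^5$. Equation (18) and Lemma 3 therefore imply
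$$
\lambda\ge\mathcal I(u)+\lambda(1-\nu)^5\ge-\epsilon_*\nu^5+\lambda(1-\nu)^5\ge\lambda\big[\nu^5+(1-\nu)^5\big].
$$
Since $\lambda<0$ and $0<\nu\le1$, we conclude that $\nu=1$ and $\lambda=\mathcal I(u)=-\epsilon_*$. This proves the first relation in Eq. (13).

Every sequence of GSs now realizes $\lambda$, so the argument applies to each of them. It gives $\|\varrho\|_2\to0$, and Lemma 3 yields Eq. (14).

The second part of Lemma 1 shows that $\|\varrho\|_4=o(\delta^{3/8})$. Hence $\int W(\psi)\sim8\epsilon_*N\delta^2$. The identity $\Delta N=\frac12\int W-\mathcal E$ then gives the second relation in Eq. (13).

Finally, $|\hat\psi|$ is radial for any translate of the ansatz (3). In contrast, Eq. (14) concentrates it at one or two points of the ring. ∎

The GS has length of order $N^{-2}$ and width of order $N^{-1}$. For $s=1$, the leading term in Eq. (14) carries the uniform spin $(0,k_r,-k_z)$. For $s=1/2$, it is the real spinor
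$$
\sqrt2\,\big(\sqrt{p_1}\,\mathrm{Im}\,Z,\ \sqrt{p_2}\,\mathrm{Re}\,Z\big)^T,\qquad Z=e^{ik_rx}S_\delta U,
$$
whose spin lies in the $(x,z)$ plane. Thus neither leading term has the skyrmion texture of the Bessel vortex.

## 4. Nonlinear vortex states and their instability

In this section, the winding number $m$ is fixed. The results apply to all semi-vortices, whether or not they minimize the energy in $\mathcal H_m$.

**Theorem 2.** *Let $|k_z|<1$ and $\gamma\ge0$. Semi-vortices exist for all sufficiently small $N$. Along any sequence of them with $N\to0$,*
$$
N\ln\frac1\Delta\to\frac{\pi k_r^2}{G_s}=\frac{4\pi(1-k_z^2)}{3(1+k_z^2)+\gamma(1-k_z^2)},\tag{19}
$$
*and $|\mathcal E|\le C\Delta N$.*

*Proof.* Put $\mathbf b(s)=(\sqrt{p_1}\sin s,\sqrt{p_2}\cos s)^T$. In this section, $x=k_rr$ and $s=x-m\pi/2-\pi/4$. Then $\mathcal J_m=\sqrt{2/\pi x}\,[\mathbf b(s)+O(1/x)]$. The mean value of $W(\mathbf b)$ is $G_s/4$, so
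$$
2\pi\int_0^{1/\delta}W(\mathcal J_m)\,r\,dr\sim\frac{2G_s}{\pi k_r^2}\Lambda.\tag{20}
$$

For existence, normalize $(K+\delta^2/2)^{-1}w$ to the norm $N$. Equations (10), (12) and (20) give $T\le C\delta^2N$ and $\int W\ge c\delta^2N^2\Lambda$, so its energy is negative for small $\delta$. The embedding of $\mathcal H_m\cap H^1$ in $L^4$ is compact [18], and the existence argument of Section 3 gives a minimizer in $\mathcal H_m$. Since $K$ and $F$ preserve $\mathcal H_m$, the minimizer solves Eq. (2), with $\Delta N=\int W-T>0$.

Now take any sequence of semi-vortices with $N\to0$, and provisionally set $\delta^2=\Delta+T/N$. Then $\int W=\delta^2N$ and $\|\psi\|_\delta^2\le3N$. Equation (4) gives $\delta^2\le CN\to0$.

Test Eq. (2) with $\phi\in\mathcal H_m\cap H^1$, decomposed as in Lemma 2. Hölder's inequality and Eq. (12) give
$$
\langle\phi,(K+\Delta)\psi\rangle=b\,\overline{a(\phi)}+O\big(\delta^2N^{3/4}\|\phi\|_\delta\big),\tag{21}
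$$
where $b=\langle\mathcal J_m\mathbf 1_{r<1/\delta},F(\psi)\rangle$. The choice $\phi=\psi$ shows that $|b|\ge c\delta^{3/2}N^{1/2}$.

Next, let $\phi$ be the part of $w$ with $|\kappa-1|\le\sigma\delta$, where $0<\sigma<1$. Then $a(\phi)=\|\phi\|_2^2\asymp\sigma\delta$, and Eq. (21) yields
$$
c\,\sigma^{1/2}\le\sigma^2+\Delta/\delta^2+CN^{1/4}.
$$
Fixing $\sigma$ small gives $\Delta\asymp\delta^2$, which proves the bound on $\mathcal E$.

We may therefore redefine $\delta=\sqrt{2\Delta}$, and $b$ with it, while retaining Eq. (21). Now $\langle\phi,(K+\Delta)\phi\rangle=\Delta\|\phi\|_\delta^2$, so Eq. (21) says that
$$
\|\psi-b(K+\Delta)^{-1}w\|_\delta\le CN^{3/4}.
$$
By Eqs. (10) and (11), $|b|^2\sim\delta^3N$ and $a(\psi)\sim b/\delta$. Using Eq. (21) once more with $\phi=\psi$, we get
$$
|a(\psi)|^2\sim\delta N,\qquad \int W\sim\delta^2N.\tag{22}
$$
The remainder of $\psi$ in Lemma 2 satisfies $\|\rho\|_4\le C(\delta N)^{1/2}=o(\|\psi\|_4)$. Hence $\int W$ is asymptotic to $|a(\psi)|^4$ times the integral in Eq. (20). Comparison with Eq. (22) gives
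$$
N\Lambda\to\frac{\pi k_r^2}{g_0+g_1},\tag{23}
$$
which is equivalent to Eq. (19). ∎

To examine stability, perturb the radial profile $R=(R_1,R_2)^T$ in Eq. (3) by
$$
u(r)e^{-i\ell\theta-i\omega t}+\bar v(r)e^{i\ell\theta+i\bar\omega t}.
$$
Let $K_n$ be the real radial operator induced by $K$ on $\mathcal H_n$. Linearization of Eq. (1) gives
$$
(K_{m+\ell}+\Delta-\omega)u=\mathsf Au+\mathsf Bv,\qquad (K_{m-\ell}+\Delta+\omega)v=\bar{\mathsf A}v+\bar{\mathsf B}u,\tag{24}
$$
with the matrices
$$
\mathsf A[R]=\mathrm{diag}\Big(\sum_l\gamma_{jl}|R_l|^2\Big)+\big(\gamma_{jl}R_j\bar R_l\big),\qquad \mathsf B[R]=\big(\gamma_{jl}R_jR_l\big).
$$
A nonzero $H^1$ solution with $\mathrm{Im}\,\omega>0$ is an exponentially growing perturbation.

**Theorem 3.** *Let $|k_z|<1$ and $\gamma\ge0$. There is $N_0=N_0(k_z,\gamma,m)>0$ such that every semi-vortex with $N<N_0$ is linearly unstable.*

*More precisely, fix $0<\alpha<1/2$ and take $\ell=4\lceil(2\Delta)^{-\alpha/2}\rceil$. Define*
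$$
\Theta=\frac{g_1}{g_0+g_1},\qquad \mathcal A=2-(2+\Theta)\alpha,\qquad \mathcal B=1-(2-\Theta)\alpha .
$$
*As $N\to0$, Eq. (24) has an eigenvalue $\omega=\Delta\,[i\Gamma+o(1)]$, where*
$$
\Gamma=2\varsigma\sqrt{\varsigma^2-1}>0,\qquad \varsigma=\tfrac12\Big(\mathcal A+\sqrt{2+2\mathcal B^2-\mathcal A^2}\Big).\tag{25}
$$

*Proof.* Consider any sequence of semi-vortices with $N\to0$. Put $\delta=\sqrt{2\Delta}$, and choose the phase so that $a(\psi)>0$. As in weak-coupling theory [22], we show that the right-hand side of Eq. (24) is asymptotically of finite rank.

*Reduction to Bessel integrals.* Let $\mathsf M$ be any of the four matrices in Eq. (24). Take $u\in\mathcal H_n$ and $u'\in\mathcal H_{n'}$, where $n,n'\in\{m\pm\ell\}$. Equation (12), applied to $\psi$, gives $r|\mathsf M|\le C\delta N$. The uniform estimates (11) then imply
$$
2\pi\int_0^\infty u'^\dagger\mathsf Mu\,r\,dr=\overline{a(u')}\,a(u)\,Q+O(\delta^2N\Lambda^{1/2})\|u\|_\delta\|u'\|_\delta,\tag{26}
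$$
where
$$
Q=2\pi\int_0^{1/\delta}\mathcal J_{n'}^T\,\mathsf M\,\mathcal J_n\,r\,dr .
$$
By Eq. (23), $N\Lambda^{1/2}\to0$.

*Evaluation of $Q$.* Since $\int_0^\infty J_n^2\,dx/x=1/(2|n|)$, the region $x\le4\ell$ contributes $O(\delta N)$ to $Q$. For $x\ge4\ell$, we use Debye's formula [23], which holds uniformly for $x\ge2|n|$:
$$
J_n(x)=\frac{\sqrt{2/\pi}}{(x^2-n^2)^{1/4}}\Big[\cos\Big(\sqrt{x^2-n^2}+n\arcsin\frac nx-\frac{n\pi}2-\frac\pi4\Big)+O\Big(\frac1x\Big)\Big].
$$
The derivative of $\sqrt{x^2-n^2}+n\arcsin(n/x)$ with respect to $n$ is $\arcsin(n/x)$, and $\ell$ is a multiple of 4. Therefore,
$$
\mathcal J_{m\pm\ell}=\sqrt{\frac2{\pi x}}\,\big[\mathbf b(s+\vartheta)+O(\ell/x)\big],\qquad \vartheta=\sqrt{x^2-\ell^2}+\ell\arcsin\frac\ell x-x .
$$
Here $\vartheta\asymp\ell^2/x$, and $\vartheta'=\sqrt{1-\ell^2/x^2}-1$ is monotone, with $|\vartheta'|\le1/16$.

In this region, $r|\mathcal J_n||\mathcal J_{n'}|\le C$. By Eq. (11), replacing $R$ by $a(\psi)\mathcal J_m$ in $\mathsf M$ changes $Q$ by $O(\delta N\Lambda^{1/2})=o(\delta)$. We obtain
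$$
Q=\frac{8a(\psi)^2}{\pi k_r^2}\int_{4\ell}^{k_r/\delta}\mathbf b(s+\vartheta)^T\,\mathsf M[\mathbf b(s)]\,\mathbf b(s+\vartheta)\,\frac{dx}x+o(\delta).
$$

The trigonometric polynomial in the integrand has the following mean values over $s$, at fixed $\vartheta$:
$$
\tfrac18\big(2g_0+g_1+g_1\cos2\vartheta\big)\ \text{ for }\mathsf A,\qquad \tfrac18\big(g_1+g_0\cos2\vartheta\big)\ \text{ for }\mathsf B .
$$
Its other terms have phases $js+j'\vartheta$, with $|j|\in\{2,4\}$ and $|j'|\le2$. They contribute $O(1)$ to the integral, by integration by parts. Moreover,
$$
\int_{4\ell}^{k_r/\delta}\frac{dx}x=(1-\alpha)\Lambda+O(1),\qquad \int_{4\ell}^{k_r/\delta}\cos2\vartheta\,\frac{dx}x=(1-2\alpha)\Lambda+O(1).
$$
For the second formula, integration by parts on dyadic intervals bounds the contribution of $x\le\ell^2$ by $O(1)$, because $x|\vartheta'|\asymp\ell^2/x$. For $x\ge\ell^2$, we have $\cos2\vartheta=1+O(\ell^4/x^2)$.

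Equations (22) and (23) now give $Q/\delta\to\mathcal A$ for $\mathsf A$ and $\bar{\mathsf A}$, and $Q/\delta\to\mathcal B$ for $\mathsf B$ and $\bar{\mathsf B}$.

*The eigenvalue.* Let $\mathcal X$ be the space of $H^1$ pairs $(u,v)\in\mathcal H_{m+\ell}\oplus\mathcal H_{m-\ell}$, with the norm $\|\cdot\|_\delta$. Put $\omega=\Delta z$ and define
$$
M_0(z)=\mathrm{diag}\big(\Delta^{-1}K_{m+\ell}+1-z,\ \Delta^{-1}K_{m-\ell}+1+z\big),
$$
$$
P(u,v)=\sqrt{2/\delta}\,\big(a(u),a(v)\big)^T,\qquad \mathsf Q=\begin{pmatrix}\mathcal A&\mathcal B\\ \mathcal B&\mathcal A\end{pmatrix}.
$$
The map $P$ is bounded uniformly in $\delta$, by Eq. (11). By the spectral theorem, so is $M_0(z)^{-1}:\mathcal X^*\to\mathcal X$, for $z$ in compact subsets of $\mathrm{Im}\,z>0$. By Eq. (26), system (24) takes the form
$$
\big[M_0(z)-\mathcal R-P^*\mathsf QP\big](u,v)=0,
$$
where $\mathcal R$ is independent of $z$ and $\|\mathcal R\|_{\mathcal X\to\mathcal X^*}\to0$.

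If the $2\times2$ matrix $1-P(M_0-\mathcal R)^{-1}P^*\mathsf Q$ has a null vector $\mathbf c\neq0$, then $(M_0-\mathcal R)^{-1}P^*\mathsf Q\mathbf c$ is a nonzero solution of this system. The determinant of this matrix is holomorphic in $z$. By Eq. (10), it converges locally uniformly to
$$
\frac{(\sqrt{1-z}-\mathcal A)(\sqrt{1+z}-\mathcal A)-\mathcal B^2}{\sqrt{1-z}\,\sqrt{1+z}}.\tag{27}
$$

For $z=i\Gamma$ with $\Gamma>0$, write $\sqrt{1\pm z}=\varsigma\pm i\sqrt{\varsigma^2-1}$, where $\varsigma>1$. The numerator becomes $(\varsigma-\mathcal A)^2+\varsigma^2-1-\mathcal B^2$. This is negative at $\varsigma=1$, because
$$
\mathcal A-\mathcal B=1-2\Theta\alpha<1<3-4\alpha=\mathcal A+\mathcal B .
$$
Its larger root therefore exceeds 1, and is given by Eq. (25).

The function (27) is not identically zero. By Hurwitz's theorem, the determinants have zeros converging to $i\Gamma$. Since the sequence of semi-vortices was arbitrary, the existence of $N_0$ follows. ∎

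For example, take $k_z=\gamma=0$ and $\alpha=1/4$. Then $\varsigma=(4+\sqrt{10})/6$, and the growth rate is asymptotically about $1.56\,\Delta$.

## 5. Conclusion

We have determined the small-norm phase diagram of the Rashba–Zeeman condensate for all $|k_z|<1$ and $\gamma\ge0$. The GS breaks rotational symmetry and changes from a stripe soliton to a plane-wave soliton on the line $\gamma=(1+k_z^2)/(1-k_z^2)$. Its binding energy is of order $N^5$, whereas that of a semi-vortex is exponentially small in $1/N$. The semi-vortices are moreover linearly unstable against perturbations of high angular momentum. Thus the picture of stable semi-vortex GSs, inferred numerically in Refs. [3,5], does not extend to the band edge.

The results are asymptotic and give no numerical value for the thresholds in $N$. They therefore do not contradict the individual computations of Ref. [5] at $\Delta=0.01$ and $0.1$. It remains open to locate the crossover to the semi-vortex regime, to determine $C_*$ in closed form, and to decide whether the envelope $U$ is unique up to symmetries.
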